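\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\detp}{{\rm det}'}

\begin{document}
\title[Dirichlet-to-Neumann determinant and corners]{On the Dirichlet-to-Neumann determinant of compact surfaces with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\zeta$-regularized determinant of the Dirichlet-to-Neumann (DN) map $\Lambda$ of an arbitrary compact Riemannian surface, orientable or not, whose boundary $\Gamma$ is piecewise $C^{1,\gamma}$, $\gamma>1/2$, with any positive angles. The quotient $\detp\Lambda/|\Gamma|$ is the product of a conformal invariant, which we express through periods, and of explicit factors $c(\alpha)<1$, one for each corner. The exponent $1/2$ is sharp. For smooth planar domains the formula reduces to that of Kokotov, Korikov and Nenasheva. As a corollary, the Steklov spectrum detects corners in the class of simply connected domains, and it determines a regular $N$-gon among polygons with at most $N$ vertices.
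\end{abstract}

\maketitle

\section{Introduction}

The determinant of the DN map $\Lambda$ of a surface was first computed by Edward and Wu \cite{EW}: for a simply connected planar domain with smooth boundary $\Gamma$ it equals the length $|\Gamma|$. Guillarmou and Guillop\'e \cite{GG} proved that $\detp\Lambda/|\Gamma|$ is a conformal invariant of a smooth surface and related it to dynamical zeta functions. Its behaviour under degeneration was studied in \cite{W2,JW}.

Recently Kokotov, Korikov and Nenasheva \cite{KKN} found that
\begin{equation}\label{old}
\frac{\detp\Lambda}{|\Gamma|}=2^n\det\Im\B
\end{equation}
for a smooth planar domain with $n$ holes, $\B$ being the period matrix of the Schottky double. Korikov and Kokotov \cite{KK} proved the same formula for smooth orientable surfaces with connected boundary. The remaining smooth orientable case is announced in \cite{KKN}. It can also be deduced from the Burghelea--Friedlander--Kappeler (BFK) formula and the comparison of analytic and combinatorial torsion used by Kalvin \cite{Ka2}.

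Much less is known in the presence of corners. The asymptotics of the eigenvalues of $\Lambda$ (the Steklov eigenvalues) then depend on the angles in a delicate way \cite{LPPS,GMW}. Kalvin found the corner factors in the quotient of the Neumann and Dirichlet determinants of the Laplacian \cite{Ka2} and proposed corner factors for the Neumann jump operator \cite{Ka1}. To our knowledge, $\detp\Lambda$ has not been found even for a triangle.

In the present paper we remove the assumptions of planarity, orientability and smoothness from (\ref{old}). Let $M$ be a compact connected surface with boundary $\Gamma\ne\varnothing$ and a smooth metric in the interior. We call $\Gamma$ \emph{piecewise $C^{1,\gamma}$} if each of its points has a neighbourhood isometric to a curvilinear sector with vertex $z=0$ on the Riemann surface of $\log z$. The sector is bounded by two regular $C^{1,\gamma}$ arcs meeting at an angle $\alpha>0$, and its metric is $\rho(z)|dz|^2$ with a positive $\rho\in C^\infty(\mathbb C)$. We require $\alpha=\pi$ except at finitely many points, the \emph{corners}. Reflex angles and tips of slits are allowed; outward cusps are not.

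Let $X$ be the complex double of $M$ (the Schottky double, if $M$ is orientable). Its genus is $n=1-\chi(M)$. Choose disjoint arcs $l_1,\dots,l_n$ cutting $M$ into a disc, take their preimages in $X$ as the $a$-cycles of a canonical basis, and let $\B$ be the matrix of $b$-periods. For orientable $M$ put $\mathscr T(M)=1$.

If $M$ is not orientable, let $\hat X$ be the double of its orientation cover $\hat M$, marked in the same way. There is an unramified double cover $\varpi:\hat X\to X$; let $\mathcal E$ be the corresponding line bundle of order two on $X$. For a line bundle $\mathcal L$ of degree $n-1$ on $X$ put
$$\vartheta(\mathcal L)=e^{-\pi y^t(\Im\B)^{-1}y}\,|\Theta(x+iy\,|\,\B)|,$$
where $\Theta$ is the Riemann theta function and $x+iy$ represents the difference of $\mathcal L$ and the Riemann divisor class. Define $\vartheta$ on $\hat X$ likewise, and set
\begin{equation}\label{T}
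\mathscr T(M)=\Big(\frac{\vartheta(\mathcal L)\,\vartheta(\mathcal L\otimes\mathcal E)}{\vartheta(\varpi^*\mathcal L)}\Big)^2 .
\end{equation}
Here $\mathcal L$ is any bundle with $h^0(\mathcal L)=h^0(\mathcal L\otimes\mathcal E)=0$, which is a generic condition. The quotient does not depend on $\mathcal L$, as the proof will show.

\begin{theorem}\label{main}
Let $\Gamma$ be piecewise $C^{1,\gamma}$, $\gamma>1/2$, with angles $\alpha_1,\dots,\alpha_N$ at the corners. Then $\zeta_\Lambda(\varsigma)-\frac{|\Gamma|}{\pi(\varsigma-1)}$ is holomorphic in a half-plane $\Re\varsigma>-\varepsilon$ with $\varepsilon>0$, one has $\zeta_\Lambda(0)=-1$, and
\begin{equation}\label{MAIN}
\frac{\detp\Lambda}{|\Gamma|}=2^n\det\Im\B\cdot\mathscr T(M)\cdot\prod_{j=1}^Nc(\alpha_j),
\end{equation}
where
\begin{equation}\label{c}
c(\alpha)=\exp\Big\{-\frac14\int_0^\infty\Big(\tanh\frac{\pi t}{\alpha}-\tanh t\Big)^2\frac{dt}{t\tanh t}\Big\}.
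\end{equation}
\end{theorem}

Since $c(\alpha)<1$ for $\alpha\neq\pi$, every corner destroys the conformal invariance. The regularity assumption is optimal in the H\"older scale.

\begin{theorem}\label{sharp}
There is a simply connected planar domain with $C^{1,1/2}$ boundary for which the conclusion of Theorem \ref{main} is false.
\end{theorem}

Some angles, for instance $\pi/3$, cannot be detected from the eigenvalue asymptotics of \cite{LPPS}. Whether the Steklov spectrum always distinguishes curvilinear polygons from smooth domains is stated as an open question in \cite{DGMRV}. Formula (\ref{MAIN}) settles it among simply connected domains.

\begin{cor}\label{hear}
{\rm(a)} A simply connected surface as in Theorem \ref{main} with at least one corner is never Steklov isospectral to such a surface without corners.

{\rm(b)} A regular $N$-gon is determined by its Steklov spectrum among all simple Euclidean polygons with at most $N$ vertices.
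\end{cor}

\begin{rem}
On the double of a polygon the Neumann jump operator is $2\Lambda$. The corner factor proposed in \cite{Ka1} for its determinant is $(\pi/\alpha)^{1/2}$, whereas $c(\pi/2)=0.888\ldots$. Hence that conjecture can hold only for a regularization other than the $\zeta$-regularized product of the Steklov eigenvalues.
\end{rem}

Each of the two new factors in (\ref{MAIN}) can be tested on an example. For the square $[-1,1]^2$ the right-hand side is $c(\pi/2)^4=2e^{-4\mathbf G/\pi}=0.62307\ldots$, where $\mathbf G$ is Catalan's constant. The eigenvalues (see \cite{GP}) form quadruples exponentially close to $(2m-1)\pi/4$. They begin with the simple eigenvalues $0$, $1$ and the double eigenvalues $0.688253$, $2.323638$, $2.390389$. This gives
$$\frac{\detp\Lambda}{8}\approx\frac12\cdot\frac{0.688253^2}{(\pi/4)^4}\cdot\frac{(2.323638\cdot2.390389)^2}{(3\pi/4)^4}\approx0.62307 .$$
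For the flat M\"obius band of width $2T$ with $|\Gamma|=2\pi$ the non-zero eigenvalues are $m\tanh mT$ ($m$ even) and $m\coth mT$ ($m$ odd), each double. The left-hand side of (\ref{MAIN}) is $(\sum_{m\in\Z}e^{-2Tm^2})^2$ and the right-hand side is $\frac{\pi}{2T}(\sum_{m\in\Z}e^{-\pi^2m^2/2T})^2$. They agree by Poisson summation.

The proof does not vary the moduli. We write $\Lambda$ in the Fourier basis of the arc length and observe that its determinant would be conformally invariant, by a symplectic symmetry, were it not for a defect at infinite frequency. Each corner contributes to this defect a Szeg\H o-type constant, which can be evaluated.

Several ingredients are borrowed. The symplectic action of circle homeomorphisms is that of Nag and Sullivan \cite{NS}. Lemma \ref{LS} is a form of the Laptev--Safarov inequality \cite{LS}. Lemma \ref{sector} rests on a case of Widom's trace formula \cite{Wi}, proved by a commutator argument in the style of \cite{HH}. Asymptotics similar to Lemma \ref{matrix} were found for Grunsky coefficients by Johansson and Viklund \cite{JV}. The relation between $\Z_2$-twisted determinants and theta functions goes back to \cite{DVV,Fay}.

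Below, $C$, $\delta$, $\varepsilon$ are positive constants which may change from line to line, the last two being small. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\T=\R/2\pi\Z$.

\section{DN map of a surface with corners}

\subsection{Conformal parameter.}
Each component of $\Gamma$ has a collar conformally equivalent to a round annulus. These collars give $M$ a smooth structure up to the boundary, which is the one used to form doubles. The polar angle $\theta\in\T$ is a function $\theta=h(s)$ of the arc length on the component.

Let $s_j$ be the corners on this component. Put $\mu_j=\pi/\alpha_j$ and $h_\mu(s)=\sgn(s)|s|^\mu$. Fix an increasing homeomorphism $h_0$ of the component onto $\T$ which equals $h_0(s_j)+h_{\mu_j}(s-s_j)$ near each $s_j$ and is smooth, with $h_0'>0$, elsewhere. We may assume $\gamma<1$.

\begin{lemma}\label{param}
One has $h=\varphi\circ h_0$, where $\varphi$ is a $C^1$ diffeomorphism of $\T$ and $\varphi'\in H^{1/2+\varepsilon}(\T)$.
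\end{lemma}
\begin{proof}
Away from the corners $h$ is a $C^{1,\gamma}$ diffeomorphism by the Kellogg--Warschawski theorem \cite[Ch.~3]{Po}. Consider a corner $s=0$ with $h(0)=h_0(0)=0$. Call a function $\psi$ \emph{tame} if it is continuous at $0$ and, for some $\delta>0$,
\begin{equation}\label{tame}
|\psi(x)-\psi(y)|\le C|x|^{\delta-\gamma}|x-y|^\gamma\qquad(1/2\le y/x\le2)
\end{equation}
near $0$. Tameness is preserved by bi-Lipschitz changes of variable fixing $0$ and by the changes $h_\mu$. A continuous function which is $C^\gamma$ on either side of $0$ is tame.

Let $z(s)$ parametrize the sides, and extend $\theta$ to a holomorphic coordinate in the sector. The map $z\mapsto z^\mu$ sends the sector to a domain whose boundary is $C^{1,\delta}$ near $0$. By the same theorem, $G=\log(z^{1-\mu}d\theta/dz)$, viewed as a holomorphic function of $\theta$ in a half-disc, satisfies $G=G(0)+O(|\theta|^\delta)$. We have
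\begin{equation}\label{logphi}
\log\varphi'(h_0(s))=\Re G+(\mu-1)\log|z(s)/s|+\log|z'(s)|-\log\mu ,
\end{equation}
so $\varphi$ is a $C^1$ diffeomorphism.

On either side, $\Im G={\rm const}-\arg z'(s)-(\mu-1)\arg z(s)$ is $C^\gamma$ in $s$. Hence $\Im G$ is tame. Consider $G(r\theta)-G(0)$ in the half-annulus $1/4<|\theta|<4$. Its supremum and the $C^\gamma$ norm of its imaginary part on the real segments are $O(r^\delta)$. By the local form of Privalov's theorem, its $C^\gamma$ norm on $1/2\le|\theta|\le2$ is $O(r^\delta)$ too. Thus $\Re G$ is tame, and by (\ref{logphi}) so is $\varphi'$.

Take $\delta<\gamma-1/2$ in (\ref{tame}). Summation over dyadic intervals gives $\varphi'\in C^\delta$. Therefore
$$\int|\varphi'(x+u)-\varphi'(x)|^2dx\le C|u|^{1+2\delta}+C|u|^{2\gamma}\int_{|u|}^1x^{2\delta-2\gamma}dx\le C|u|^{1+2\delta},$$
which proves the claim for $\varepsilon<\delta$.
\end{proof}

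Thus $h'$ and $h_0'$ are comparable to $|s-s_j|^{\mu_j-1}$ near $s_j$, and $h$, $h_0$ are quasisymmetric. Composition with a quasisymmetric homeomorphism is a bounded automorphism of $H^{1/2}/\mathbb C$ preserving the form $\int\bar g\,df$ \cite{NS}. So the space $H^{1/2}(\Gamma)$ is the same in the variables $s$ and $\theta$.

Since $h'\in L^p$ for some $p>1$, the Sobolev embedding gives
\begin{equation}\label{emb}
H^{a}(ds)\subset L^2(d\theta)\quad\text{for some }0<a<1/2 .
\end{equation}
By interpolation, for each small $\varepsilon>0$ there is $\varepsilon'>0$ such that
\begin{equation}\label{interp}
H^{1/2-\varepsilon'}(ds)\subset H^{1/2-\varepsilon}(d\theta).
\end{equation}
The same holds with $h_0(s)$ in place of $\theta$.

Let $E(f)$ be the Dirichlet integral of the harmonic extension of $f\in H^{1/2}(\Gamma)$. The DN map $\Lambda$ is the operator of the closed form $E$ in $L^2(\Gamma,ds)$. By the min-max principle its $m$-th positive eigenvalue $\sigma_m$ is comparable to $m$. As usual, $\zeta_\Lambda(\varsigma)=\sum\sigma_m^{-\varsigma}$ and $\detp\Lambda=\exp(-\zeta'_\Lambda(0))$.

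\subsection{The matrix of the DN map of a disc.}
Until the end of Section 4, $M$ is conformally the unit disc, $\theta$ is its polar angle, and $|\Gamma|=2\pi$. On smooth functions $E$ is then given by
\begin{equation}\label{Eh}
E_h(f,g)=-\frac1\pi\iint\log|e^{ih(s)}-e^{ih(t)}|\,f'(s)\overline{g'(t)}\,ds\,dt .
\end{equation}
Let $e_m=e^{ims}/\sqrt{2\pi}$. In $\ell^2(\Z\setminus0)$ introduce the operators
$$\Lambda_0={\rm diag}(|m|),\quad J={\rm diag}(\sgn m),\quad V_{ml}=\frac{E_h(e_l,e_m)}{\sqrt{|ml|}},\quad K=V-1 .$$
Let $U$ be the matrix of $f\mapsto f\circ h^{-1}$ in the basis $e_m/\sqrt{|m|}$ of $H^{1/2}/\mathbb C$. It is bounded and invertible, $U^*JU=J$, and $V=U^*U$. Hence $V$ is bounded and positive, and
\begin{equation}\label{sympl}
V^{-1}=JVJ .
\end{equation}
On functions of zero mean $\Lambda^{-1}=\Lambda_0^{-1/2}V^{-1}\Lambda_0^{-1/2}$. By (\ref{sympl}), the eigenvalues of
\begin{equation}\label{A}
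A=\Lambda_0^{-1/2}V\Lambda_0^{-1/2}
\end{equation}
are the numbers $1/\sigma_m$.

\subsection{Infinite sector.}
For $\alpha>0$ put
\begin{gather*}
v(p)=\log\frac{\tanh(\alpha p/2)}{\tanh(\pi p/2)},\qquad \kappa_\pm(x)=\frac1{2\pi}\int_\R(e^{\pm v(p)}-1)e^{ipx}dp,\\
k_\alpha(\xi,\eta)=\frac{\kappa_+(\log|\xi/\eta|)+\sgn(\xi\eta)\,\kappa_-(\log|\xi/\eta|)}{2\sqrt{|\xi\eta|}} .
\end{gather*}
Let $K_\alpha$ be the operator in $L^2(\R)$ with kernel $k_\alpha$. In the variable $x=\log|\xi|$ it is the Fourier multiplier $e^{v}-1$ on even functions and $e^{-v}-1$ on odd functions. The functions $e^{\pm v}-1$ are holomorphic and exponentially decreasing in a strip around $\R$. Therefore
\begin{equation}\label{kbar}
|k_\alpha|+|\xi\partial_\xi k_\alpha|+|\eta\partial_\eta k_\alpha|\le C\bar k,\qquad \bar k(\xi,\eta):=|\xi\eta|^{-1/2}e^{-\delta|\log|\xi/\eta||}.
\end{equation}

Let $\mu=\pi/\alpha$. The Dirichlet form of the infinite sector of angle $\alpha$ is
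$$E^\alpha(f,g)=-\frac1\pi\iint\log|h_\mu(s)-h_\mu(t)|\,f'(s)\overline{g'(t)}\,ds\,dt,\qquad f,g\in C_c^\infty(\R).$$
Map the sector onto a strip by the logarithm and separate variables. For even and odd $f$, respectively, this gives
$$E^\alpha(f)=\frac1\pi\int_\R\frac{(\tanh(\alpha p/2))^{\pm1}}{p}\,\Big|\int_0^\infty f'(s)s^{-ip}ds\Big|^2dp .$$
Thus, relative to the inner product $E^\pi$, the form $E^\alpha$ is represented by the function $e^{\pm v}$ of the generator of dilations. Let $\hat f$ be the unitary Fourier transform. The map $f\mapsto|\xi|^{1/2}\hat f$ is an isometry from the norm $E^\pi$ to $L^2(\R)$. It preserves parity and intertwines dilations with their inverses. As $v$ is even, we get
\begin{equation}\label{wedge}
(E^\alpha-E^\pi)(f,g)=\iint a_\alpha(\xi,\eta)\hat f(\eta)\overline{\hat g(\xi)}\,d\xi\,d\eta,\qquad a_\alpha:=|\xi\eta|^{1/2}k_\alpha .
\end{equation}
The function $a_\alpha$ is homogeneous of degree $0$. By (\ref{kbar}) it is H\"older continuous on the unit circle.

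\subsection{Localization at the corners.}
\begin{lemma}\label{matrix}
One has
$$K_{ml}=\sum_{j=1}^Ne^{-i(m-l)s_j}k_{\alpha_j}(m,l)+R_{ml},\qquad\sum_{m,l}(|m|+|l|)^{2\delta}|R_{ml}|^2<\infty .$$
\end{lemma}
\begin{proof}
We first replace $h$ by $h_0$. We have $(E_h-E_{h_0})(f)=(E_\varphi-E_{\rm id})(f\circ h_0^{-1})$. The form $E_\varphi-E_{\rm id}$ is given by (\ref{Eh}) with the logarithm replaced by $\log|F|$, where
\begin{equation}\label{F}
F(s,t)=\frac{e^{i\varphi(s)}-e^{i\varphi(t)}}{e^{is}-e^{it}} .
\end{equation}
The quotient $(e^{ims}-e^{imt})/(e^{is}-e^{it})$ is, up to sign, a sum of $|m|$ exponentials with frequencies $O(|m|)$, and different $m$ give different exponentials. As $e^{i\varphi}\in H^{3/2+\varepsilon}$, it follows that $F\in H^{1+\varepsilon}(\T^2)$.

Since $F$ does not vanish, $\log|F|\in H^{1+\varepsilon}(\T^2)$ as well. Hence $E_\varphi-E_{\rm id}$ is a Hilbert--Schmidt form on $H^{(1-\varepsilon)/2}$. By (\ref{interp}), $E_h-E_{h_0}$ is Hilbert--Schmidt on $H^{1/2-\varepsilon'}$. Its contribution to $K$ can thus be included in $R$.

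The distribution kernel of $E_{h_0}-E_{\rm id}$ is $S=\partial_s\partial_tL$, where
$$L=-\frac1\pi\log\Big|\frac{e^{ih_0(s)}-e^{ih_0(t)}}{e^{is}-e^{it}}\Big| .$$
Let $S_j=\partial_s\partial_tL_j$ be the analogous kernel of $E^{\alpha_j}-E^\pi$, translated to $(s_j,s_j)$. Near this point $L-L_j$ has the form $b(h_0(s)-h_0(t))-b(s-t)$ with a smooth $b$. Off the diagonal $L$ and $L_j$ themselves have this form locally, and near the regular points of the diagonal they are smooth. The mixed derivative of such a function is $O(1+h_0'(s)h_0'(t))$. So, if $\chi$ is a cut-off function with small support and equal to $1$ near $0$, then
$$S-\sum_j\chi(s-s_j)\chi(t-s_j)S_j\in L^p(\T^2)\quad\text{for some }p\in(1,2).$$
By the Hausdorff--Young inequality this function contributes $r_{ml}/\sqrt{|ml|}$ to $K_{ml}$, with $r\in\ell^{p/(p-1)}$. By H\"older's inequality $\sum|ml|^{2\delta-1}|r_{ml}|^2<\infty$ for small $\delta$. This contribution is also included in $R$.

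By (\ref{wedge}), the $j$-th term of the sum contributes to $\sqrt{|ml|}K_{ml}$ the number
$$\frac{e^{-i(m-l)s_j}}{2\pi}\iint a_{\alpha_j}(m+\xi,l+\eta)\hat\chi(\eta)\overline{\hat\chi(\xi)}\,d\xi\,d\eta .$$
Here $\hat\chi$ is a Schwartz function with integral $\sqrt{2\pi}$. By the homogeneity and H\"older continuity of $a_{\alpha_j}$, this number is $e^{-i(m-l)s_j}a_{\alpha_j}(m,l)+O((|m|+|l|)^{-\delta})$. After decreasing $\delta$, the error is again admissible.
\end{proof}

\section{Zeta functions, Fredholm determinants and traces}

\subsection{Comparison of zeta functions.}
\begin{lemma}\label{zeta}
Let $\Lambda_1,\Lambda_2\ge0$ have discrete spectra, the $m$-th positive eigenvalues being comparable to $m$. Put $d=\dim\ker\Lambda_1-\dim\ker\Lambda_2$. Suppose that a positive function $D(\lambda)$, $\lambda>0$, satisfies
\begin{equation}\label{second}
\partial_\lambda^2\log D=\Tr(\Lambda_2+\lambda)^{-2}-\Tr(\Lambda_1+\lambda)^{-2}.
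\end{equation}
Suppose also that $D\sim D_0\lambda^d$ as $\lambda\to0$ and $D=D_\infty+O(\lambda^{-\varepsilon})$ as $\lambda\to\infty$, with $D_0,D_\infty>0$. Then $\zeta_{\Lambda_1}-\zeta_{\Lambda_2}$ is holomorphic for $\Re\varsigma>-\varepsilon$ and equals $-d+\varsigma\log(D_\infty/D_0)+O(\varsigma^2)$ near $0$.
\end{lemma}
\begin{proof}
Let $\phi(\lambda)$ be the difference of the sums $\sum_m[\log(1+\lambda/\sigma_m)-\lambda/\sigma_m]$ for the two operators. Then $\phi=O(\lambda^2)$ at $0$. By (\ref{second}), $\phi=\log(D/D_0\lambda^d)-a\lambda$ with a constant $a$. For $1<\Re\varsigma<2$ one has $\int_0^\infty(\log(1+x)-x)x^{-\varsigma-1}dx=\pi/(\varsigma\sin\pi\varsigma)$. Hence
\begin{equation}\label{mellin}
\zeta_{\Lambda_1}-\zeta_{\Lambda_2}=\frac{\varsigma\sin\pi\varsigma}{\pi}\Big[\int_0^1\frac{\phi\,d\lambda}{\lambda^{\varsigma+1}}-\frac d{\varsigma^2}-\frac{\log D_0}\varsigma-\frac a{\varsigma-1}+\int_1^\infty\frac{\log D\,d\lambda}{\lambda^{\varsigma+1}}\Big].
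\end{equation}
The last integral is $\varsigma^{-1}\log D_\infty$ plus a function holomorphic for $\Re\varsigma>-\varepsilon$.
\end{proof}

To verify (\ref{second}) we use the standard identity
\begin{equation}\label{det2}
\det\big((1+\lambda A_1)(1+\lambda A_2)^{-1}\big)=e^{\lambda\Tr(A_1-A_2)}\,\frac{{\det}_2(1+\lambda A_1)}{{\det}_2(1+\lambda A_2)} .
\end{equation}
It holds for Hilbert--Schmidt operators $A_1,A_2$ with trace class difference.

\subsection{A trace functional.}
Let $0\le P\le1$, and let $K$ be a self-adjoint operator with spectrum in a segment $I\subset(-1,\infty)$ containing $0$. For $f$ holomorphic near $I$ with $f(0)=0$, put
$$K_P=P^{1/2}KP^{1/2},\qquad\Phi_f(P,K)=\Tr\big[f(K_P)-P^{1/2}f(K)P^{1/2}\big].$$
We write $\Phi_q$ when $f(x)=x^q$, and $\Phi$ when $f(x)=\log(1+x)$.

\begin{lemma}\label{LS}
Let $\nu=\|(1-P)^{1/2}KP^{1/2}\|_2^2$ be finite. Then the operator in brackets is of trace class, $\Phi_2=-\nu$, and
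$$|\Phi_f(P,K)|\le C\nu\max_{\mathfrak C}|f|,\qquad C^{-1}\nu\le\Phi(P,K)\le C\nu .$$
Here $\mathfrak C$ is a contour around $I$ on and inside which $f$ is holomorphic, and $C$ depends only on $I$ and $\mathfrak C$.
\end{lemma}
\begin{proof}
Let $W$ be an isometry and $\tilde K$ a bounded self-adjoint operator. Put $K'=W^*\tilde KW$ and $Y=\tilde KW-WK'$, so that $W^*Y=0$. The relation
$$(\tilde K-z)^{-1}W=W(K'-z)^{-1}-(\tilde K-z)^{-1}Y(K'-z)^{-1}$$
and its adjoint give
\begin{equation}\label{res}
W^*(\tilde K-z)^{-1}W-(K'-z)^{-1}=(K'-z)^{-1}Y^*(\tilde K-z)^{-1}Y(K'-z)^{-1}.
\end{equation}
Take $Wu=(P^{1/2}u,(1-P)^{1/2}u)$ and $\tilde K=K\oplus0$. Then $K'=K_P$, $W^*f(\tilde K)W=P^{1/2}f(K)P^{1/2}$ and $Y^*Y=P^{1/2}K(1-P)KP^{1/2}$. The upper bounds follow from (\ref{res}) and Cauchy's formula.

Next, $\log(1+x)=\int_1^\infty(t^{-1}-(x+t)^{-1})dt$. So $\Phi$ is the integral over $t>1$ of the trace of (\ref{res}) at $z=-t$. This trace is at least $\nu(t+\max I)^{-3}$.
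\end{proof}

\subsection{The value for a sector.}
Let $\mathsf p(\xi)=(1+|\xi|)^{-1}$, regarded also as a multiplication operator in $L^2(\R)$.

\begin{lemma}\label{sector}
$\Phi(\mathsf p,K_\alpha)=-\log c(\alpha)$.
\end{lemma}
\begin{proof}
Separate even and odd functions and pass to $x=\log|\xi|$. Then $\Phi(\mathsf p,K_\alpha)=\sum_\pm\Phi(P,e^{\pm v}-1)$, where $P=(1+e^x)^{-1}$ and $v$ acts as a Fourier multiplier. The convolution kernel of $v$ is found from the series $\log\tanh(\alpha|p|/2)=-2\sum_{k\ \rm odd}e^{-k\alpha|p|}/k$. It is
$$\check v(u)=\frac{\tanh(u/2)-\tanh(\pi u/2\alpha)}{2u}.$$
Since $\int P(x)(1-P(x+u))dx=u/(1-e^{-u})$, we obtain
\begin{equation}\label{nuv}
\nu_v:=\|(1-P)^{1/2}vP^{1/2}\|_2^2=\int_0^\infty u\coth(u/2)\,\check v(u)^2du=-\log c(\alpha).
\end{equation}
It remains to prove that $\Phi(P,e^{\pm v}-1)=\nu_v/2$.

Let $p$ be the Fourier variable dual to $x$ and put $y=e^{2\pi p}$. This identifies our space with $L^2(\R_+,dy)\subset L^2(\R,dy)$. The two Hardy projections in $L^2(\R,dy)$, compressed to $\R_+$, have the kernels $\frac12\delta(p-p')\pm\frac{i}{2\sinh\pi(p-p')}$. They are therefore the multiplications by $\frac12(1\pm\tanh\frac x2)$. So $P$ is the compression of one of them, which we call $\Pi$.

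The restriction of $\Pi$ to $L^2(\R_+)$ equals $U_0P^{1/2}$ with an isometry $U_0$. For $\tilde K=K\oplus0$ it follows that
$$f(\Pi\tilde K\Pi)-\Pi f(\tilde K)\Pi=U_0\big[f(K_P)-P^{1/2}f(K)P^{1/2}\big]U_0^* .$$
Put $b(y)=\pm v(\frac{\log y}{2\pi})$ for $y>0$ and $b(y)=0$ for $y\le0$. Let $T(b)=\Pi b\Pi$ denote the Toeplitz operator in the range of $\Pi$. Then
$$\Phi(P,e^{\pm tv}-1)=\Tr[\log T(e^{tb})-tT(b)]=:\tau(t),\qquad\|(1-\Pi)b\Pi\|_2^2=\nu_v .$$

After the Cayley transform $b$ is H\"older continuous on the circle. Hence $b=b_++b_-$ with $b_+$ bounded and analytic and $b_-=\overline{b_+}$. Put $T_\pm=T(b_\pm)$. Then
$$T(e^{tb})=e^{tT_-}e^{tT_+},\qquad[T_-,T_+]=\Pi b(1-\Pi)b\Pi .$$
For small $t$ the Campbell--Hausdorff series for $\log T(e^{tb})-tT(b)$ converges in the trace norm, since each of its terms contains $[T_-,T_+]$. Its first term is $\frac{t^2}2[T_-,T_+]$. Every further term is a commutator of a bounded and a trace class operator, and has zero trace. Thus $\tau(t)=t^2\nu_v/2$ for small $t$.

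Finally, $\|[\Pi,b^k]\|_2\le k\|b\|_\infty^{k-1}\|[\Pi,b]\|_2$, so $[\Pi,e^{tb}]$ is entire in the Hilbert--Schmidt norm. Apply (\ref{res}), with $W$ the inclusion of the range of $\Pi$, and Cauchy's formula. This shows that $\tau$ is real-analytic on $\R$. Hence $\tau(1)=\nu_v/2$.
\end{proof}

\section{Determinant of DN map of a disc with corners}

\subsection{Dyadic estimates.}
Let $Q_i$ ($i\ge0$) be the projection onto the indices $2^i\le|m|<2^{i+1}$. Call a matrix $K$ \emph{moderate} if
\begin{equation}\label{block}
\|Q_iKQ_{i'}\|_2\le C2^{-\delta|i-i'|}.
\end{equation}
The matrices $\bar k(m,l)$ and $\min(|m|,|l|)^\delta R_{ml}$ are moderate for a small $\delta$, which we now fix. By Lemma \ref{matrix}, so is $K=V-1$.

For $\xi\in\R^q$, $q\ge2$, put
$$w(\xi)=\prod_{a=1}^q\mathsf p(\xi_a)-\mathsf p(\xi_1),\qquad\bar w(\xi)=\min(1,|\xi_1|^{-1})\sum_{a=1}^q\min(1,|\xi_a|).$$
Then $|w|\le\bar w$ and $|\xi_a\partial_{\xi_a}w|\le\bar w$. The index $a$ is read modulo $q$, and constants do not depend on $q$.

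Let $K^{(1)},\dots,K^{(q)}$ satisfy (\ref{block}), and let $0\le\varepsilon\le\delta/4$ and $\lambda\ge1$. We claim that
\begin{equation}\label{basic}
\sum_{m_1,\dots,m_q}\frac{\bar w(m/\lambda)}{(\min_a|m_a|)^{\varepsilon}}\prod_{a=1}^q|K^{(a)}_{m_am_{a+1}}|\le C^q\lambda^{-\varepsilon}.
\end{equation}
Indeed, fix the dyadic blocks $i_1,\dots,i_q$ of the indices. Put $d_1=|i_1-\log_2\lambda|$ and $d_2=\sum_a|i_a-i_{a+1}|$. The sum of the products over these blocks is at most the product of the Hilbert--Schmidt norms, hence at most $C^q2^{-\delta d_2}$. On these blocks
$$\bar w(m/\lambda)\le2q\,2^{\delta(d_2-d_1)/2},\qquad\min_a|m_a|\ge\lambda2^{-d_1-d_2}.$$
Their contribution is therefore at most $C^q\lambda^{-\varepsilon}2^{-\delta(d_1+d_2)/4}$. Summation over $i_1,\dots,i_q$ gives (\ref{basic}). The same argument with $i_a\in\Z$ and $\lambda=1$ gives
\begin{equation}\label{basic2}
\int_{\R^q}\frac{\bar G(\xi)\,d\xi}{(\min_a|\xi_a|)^{\varepsilon}}\le C^q,\qquad\bar G(\xi):=\bar w(\xi)\prod_a\bar k(\xi_a,\xi_{a+1}).
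\end{equation}

\subsection{The perturbation determinant.}\label{pert}
This subsection uses only (\ref{sympl}) and (\ref{block}). Put $P=P_\lambda={\rm diag}(\mathsf p(m/\lambda))$. The block $Q_iK_PQ_{i'}$ has rank at most $2^{1+\min(i,i')}$ and Hilbert--Schmidt norm at most $C\lambda2^{-(i+i')/2}$. Its trace norm is thus at most $C\lambda2^{-\max(i,i')/2}$. Hence $K_P$ is of trace class, and likewise $A-\Lambda_0^{-1}$.

By (\ref{A}),
$$1+\lambda A=(1+\lambda\Lambda_0^{-1})^{1/2}(1+K_P)(1+\lambda\Lambda_0^{-1})^{1/2}.$$
So, by (\ref{det2}), the function $D(\lambda)=\det(1+K_P)$ satisfies (\ref{second}) for $\Lambda$ and the DN map of the round disc, with $d=0$ and $D_0=1$.

By (\ref{basic}) with $q=2$ and $\varepsilon=0$, the quantity
\begin{equation}\label{nu}
\nu(\lambda)=\sum_{m,l}\mathsf p(m/\lambda)(1-\mathsf p(l/\lambda))|K_{ml}|^2
\end{equation}
is bounded for $\lambda\ge1$. Lemma \ref{LS} now shows that $P^{1/2}(\log V)P^{1/2}$ is of trace class. By (\ref{sympl}), conjugation by $J$ changes its sign, so its trace is zero. Consequently,
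\begin{equation}\label{DPhi}
\log D(\lambda)=\Phi(P_\lambda,K).
\end{equation}

\subsection{Asymptotics as $\lambda\to\infty$.}
\begin{lemma}\label{limit}
$\Phi(P_\lambda,K)=\sum_{j=1}^N\Phi(\mathsf p,K_{\alpha_j})+O(\lambda^{-\varepsilon})$.
\end{lemma}
\begin{proof}
We first prove that, with $\varepsilon=\delta/4$,
\begin{equation}\label{mono}
\Big|\Phi_q(P_\lambda,K)-\sum_j\Phi_q(\mathsf p,K_{\alpha_j})\Big|\le C^q\lambda^{-\varepsilon}.
\end{equation}
For $q=1$ all terms vanish. For $q\ge2$, summing the diagonal entries gives
$$\Phi_q(P_\lambda,K)=\sum_{m_1,\dots,m_q}w(m/\lambda)\prod_aK_{m_am_{a+1}} .$$
Insert the expansion of Lemma \ref{matrix}. This produces $(N+1)^q$ sums. By (\ref{basic}), each sum containing $R$ is at most $C^q\lambda^{-\varepsilon}$. The others are
\begin{equation}\label{riem}
\lambda^{-q}\sum_me^{-i\sum_am_a(s_{j_a}-s_{j_{a-1}})}G(m/\lambda),\qquad G(\xi)=w(\xi)\prod_ak_{\alpha_{j_a}}(\xi_a,\xi_{a+1}).
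\end{equation}
By (\ref{kbar}), $|G|+|\xi_a\partial_{\xi_a}G|\le C^q\bar G$. Moreover, $\bar G$ changes by a factor at most $C^q$ when each coordinate is multiplied by a number in $[1/2,2]$. Hence
\begin{equation}\label{incr}
|G(m'/\lambda)-G(m/\lambda)|\le\frac{C^q\,\bar G(m/\lambda)}{\min_a|m_a|}
\end{equation}
whenever $m'\in\R^q$, $|m'_a-m_a|\le1$ and $|m_a'|\ge1/2$ for all $a$.

Suppose that $j_a\ne j_{a-1}$ for some $a$. Sum by parts in $m_a$. The differences, and the boundary terms at $m_a=\pm1$, are bounded by the right-hand side of (\ref{incr}). By (\ref{basic}), the sum (\ref{riem}) is at most $C^q\lambda^{-\varepsilon}$.

Suppose that all $j_a$ equal $j$. Then (\ref{riem}) is a Riemann sum. By (\ref{incr}) and (\ref{basic}), it differs by at most $C^q\lambda^{-\varepsilon}$ from the integral of $G$ over $\min_a|\xi_a|\ge1/2\lambda$. By (\ref{basic2}), the integral over the remaining region obeys the same bound. Finally, $\int G=\Phi_q(\mathsf p,K_{\alpha_j})$. Indeed, the operator in question is of trace class by (\ref{basic2}) and Lemma \ref{LS}, and its kernel is continuous on $(\R\setminus0)^2$. This proves (\ref{mono}).

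Choose $I$ containing the spectra of $K$ and of all $K_{\alpha_j}$. Choose a circle $\mathfrak C$ around $I$, with real centre, which leaves $-1$ outside. Let $f_r$ be the Taylor polynomial of degree $r$ of $\log(1+x)$ at the centre, minus its value at $0$. Then $|f_r-\log(1+x)|\le Ce^{-r/C}$ on $\mathfrak C$, and the absolute values of the coefficients of $f_r$ sum to at most $C^r$. By Lemma \ref{LS} and (\ref{mono}), the error in the statement is at most $Ce^{-r/C}+C^r\lambda^{-\delta/4}$. It remains to take for $r$ the integer part of a small multiple of $\log\lambda$.
\end{proof}

By (\ref{DPhi}) and Lemmas \ref{sector} and \ref{limit}, Lemma \ref{zeta} applies with $D_\infty=\prod_jc(\alpha_j)^{-1}$. The zeta function of the round disc is $2\zeta_R$, where $\zeta_R$ is the Riemann zeta function, and its determinant is $2\pi$. Thus $\zeta_\Lambda-2\zeta_R$ is holomorphic for $\Re\varsigma>-\varepsilon$, and $\zeta_\Lambda(0)=-1$. Rescaling to an arbitrary length, we arrive at
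\begin{equation}\label{disc}
\detp\Lambda=|\Gamma|\prod_jc(\alpha_j).
\end{equation}
This is Theorem \ref{main} for simply connected surfaces.

\subsection{Proof of Theorem \ref{sharp}.}
Let $\eta>0$ be small and put
$$h(s)=s+\eta\psi(s),\qquad\psi(s)=\sum_{j\ge1}2^{-3j/2}\sin(2^js).$$
Then $h'-1$ is small in $C^{1/2}$. Let $f'$ be the outer function in the unit disc with $|f'(e^{i\theta})|=(h^{-1})'(\theta)$ and $f'(0)>0$. By Privalov's theorem $f'-1$ is small in $C^{1/2}$. So $f$ maps the disc conformally onto a domain with $C^{1,1/2}$ boundary of length $2\pi$, whose conformal parameter is $h$.

Define $F$ by (\ref{F}) with $\varphi=h$, and let $c_{ab}$ be the Fourier coefficients of $\log|F|$. By (\ref{Eh}), $|K_{ml}|=2\sqrt{|ml|}\,|c_{-l,m}|$.

The Besov spaces $B^{3/2}_{2,\infty}(\T)\ni\psi$ and $\mathscr A=B^1_{2,\infty}(\T^2)\cap L^\infty$ are Banach algebras. The divided difference in (\ref{F}) maps the first boundedly into the second. This follows from the count of exponentials made after (\ref{F}) and the embedding $B^{3/2}_{2,\infty}\subset C^1$. Hence $\log|F|=\eta\Re F_1+O(\eta^2)$ in $\mathscr A$, where $F_1$ is the divided difference of $ie^{is}\psi(s)$.

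The inclusion $\log|F|\in\mathscr A$ gives (\ref{block}) with $\delta=1/2$, so Subsection \ref{pert} applies. The Fourier coefficient of $\Re F_1$ at $(a,b)$ with $a,b\ge1$ and $a+b=2^j$ equals $2^{-3j/2-1}$. Therefore, for $j\ge2$,
$$\Big(\sum_{2^{j-2}\le|m|,|l|\le2^j}|K_{ml}|^2\Big)^{1/2}\ge C^{-1}\eta-C\eta^2>0 .$$
It follows that (\ref{nu}) is bounded away from zero for large $\lambda$. By (\ref{DPhi}) and Lemma \ref{LS}, $\log D(\lambda)$ then lies between two positive constants. Formula (\ref{mellin}) shows that $\zeta_\Lambda-2\zeta_R$ is holomorphic for $\Re\varsigma>0$ and that
$$\liminf_{\varsigma\downarrow0}\frac{\zeta_\Lambda(\varsigma)-2\zeta_R(\varsigma)}{\varsigma}>0 .$$
The conclusion of Theorem \ref{main} would make this limit zero. \qed

\section{Determinant of DN map of an arbitrary surface}

\subsection{Separation of the corners from the moduli.}
Let $\Gamma_0,\dots,\Gamma_k$ be the components of $\Gamma$. Let $E_\oplus$ be the sum of the forms (\ref{Eh}) of these components and $\Lambda_\oplus$ its operator. The proof of (\ref{disc}) used only the conclusion of Lemma \ref{param}, so it applies to each summand of $\Lambda_\oplus$.

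In a collar, the harmonic extensions of $f$ into $M$ and into the disc differ by a harmonic function vanishing on $\Gamma$. By reflection, $E-E_\oplus$ has a smooth kernel in the variables $\theta$. It is thus a trace class form on $L^2(d\theta)$.

Write $\det(E_1:E_2)$ for the Fredholm determinant of the operator representing a form $E_1$ in the inner product $E_2$. With $\|\cdot\|$ the norm of $L^2(ds)$, put
$$D(\lambda)=\det\big(E+\lambda\|\cdot\|^2:E_\oplus+\lambda\|\cdot\|^2\big).$$
Let $A_2=(\Lambda_\oplus+1)^{-1}$, let $T$ be the operator of the form $(E-E_\oplus)(A_2^{1/2}\,\cdot)$, and let $A_1=(1+T)^{-1}A_2$. Then $A_1$ has the eigenvalues of $(\Lambda+1)^{-1}$, and $D(\lambda+1)/\det(1+T)$ is the left-hand side of (\ref{det2}). So $D$ satisfies (\ref{second}) for the pair $\Lambda,\Lambda_\oplus$.

By (\ref{emb}), for $\lambda\ge1$,
$$\|f\|^2_{L^2(d\theta)}\le C\lambda^{2a-1}\big(E_\oplus(f)+\lambda\|f\|^2\big).$$
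Hence $D(\lambda)=1+O(\lambda^{2a-1})$ as $\lambda\to\infty$.

To treat $\lambda\to0$, split $H^{1/2}(\Gamma)$ into the space $\mathcal C$ of locally constant functions and its orthogonal complement in $L^2(ds)$, and take the Schur complement. The matrix $\tilde{\mathscr C}=(E(1_{\Gamma_i},1_{\Gamma_j}))_{i,j=0}^k$ has zero row sums. All its principal minors of order $k$ therefore equal $\det\mathscr C$, where $\mathscr C$ is the capacitance matrix $(\tilde{\mathscr C}_{ij})_{i,j\ge1}$. The block $\mathcal C$ contributes
$$\frac{\det(\tilde{\mathscr C}+\lambda\,{\rm diag}|\Gamma_i|)}{\lambda^{k+1}\prod_i|\Gamma_i|}\sim\lambda^{-k}\,\frac{|\Gamma|\det\mathscr C}{\prod_i|\Gamma_i|}.$$
The vector $(E(f,1_{\Gamma_i}))_i$ has zero sum, so it lies in the range of $\tilde{\mathscr C}$. Hence the Schur complement tends to $E^\flat(f)=\min_{g\in\mathcal C}E(f+g)$, and its difference from $E_\oplus+\lambda\|\cdot\|^2$ converges in the trace norm.

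Lemma \ref{zeta} and (\ref{disc}) now give the assertions of Theorem \ref{main} on $\zeta_\Lambda$, together with
\begin{equation}\label{split}
\frac{\detp\Lambda}{|\Gamma|}=\mathcal I(M)\prod_jc(\alpha_j),\qquad\mathcal I(M):=\det\mathscr C\cdot\det(E^\flat:E_\oplus).
\end{equation}
The last determinant is taken on $H^{1/2}/\mathcal C$. The number $\mathcal I(M)$ does not involve the length element. By (\ref{split}) itself, it equals $\detp\Lambda/|\Gamma|$ for any smooth metric in the conformal class.

\subsection{Orientable surfaces.}
As noted in the Introduction, the value of $\mathcal I(M)$ in this case is essentially known. We include a short direct proof, in which all spaces are real.

Let $\mathfrak g$ be the genus of $M$. Let $\mathscr H$ be the space of square integrable closed and coclosed $1$-forms $\eta$ such that $\eta$ and $\star\eta$ are exact in the collars. To $\eta\in\mathscr H$ assign the boundary values $f\in H^{1/2}/\mathcal C$ of its primitives in the collars, and its periods $\beta\in\R^{2\mathfrak g}$ over a symplectic system of cycles on the handles.

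The map $\eta\mapsto(f,\beta)$ is injective by Green's formula. The pair $(f,0)$ corresponds to the differential of the harmonic function realizing $E^\flat(f)$. To obtain the pairs $(0,\beta)$, represent $H^1(M,\Gamma;\Z)$ by harmonic forms vanishing along $\Gamma$. This lattice has a basis $du_1,\dots,du_k,\upsilon_1,\dots,\upsilon_{2\mathfrak g}$, where $u_i$ is the harmonic measure of $\Gamma_i$ and $\upsilon_a$ has the $a$-th unit vector as its period vector. Let $\eta_a$ be the component of $\upsilon_a$ orthogonal to all $du_i$. It belongs to $\mathscr H$, has $f=0$, and has the same periods as $\upsilon_a$. So the map is an isomorphism.

Let $\mathsf G$ represent the $L^2$ product of forms in the inner product $E_\oplus(f)+|\beta|^2$. Then $\mathsf G-1$ is of trace class. The diagonal blocks satisfy $\det\mathsf G_{11}=\det(E^\flat:E_\oplus)$ and $\mathsf G_{22}={\rm Gram}(\eta_a)$. The bilinear relation
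$$\int_M\eta\wedge\tilde\eta=\int_\Gamma f\,d\tilde f+\sum_{a=1}^{\mathfrak g}(\beta_a\tilde\beta_{a+\mathfrak g}-\beta_{a+\mathfrak g}\tilde\beta_a)$$
shows that the wedge product is represented by a block diagonal orthogonal operator $\mathsf J$ with $\mathsf J^2=-1$. Thus $\star=\mathsf G^{-1}\mathsf J$, and $\star^2=-1$ means that $\mathsf G^{-1}=\mathsf J\mathsf G\mathsf J^{-1}$. Hence $\det\mathsf G=1$, and by Jacobi's identity
$$\det\mathsf G_{11}=\det\mathsf G\cdot\det(\mathsf G^{-1})_{22}=\det\mathsf G_{22}.$$
Since $\mathscr C={\rm Gram}(du_i)$, the number $\mathcal I(M)$ is the Gram determinant of the lattice $H^1(M,\Gamma;\Z)$.

As in \cite{KK}, take the basis $\upsilon^1,\dots,\upsilon^n$ of this lattice dual to the arcs $l_j$, and extend it to $X$ by odd reflection. The forms $\omega_j=(\upsilon^j+i\star\upsilon^j)/2$ are the normalized holomorphic differentials. We have $\Im\B_{ij}=\frac i2\int_X\omega_i\wedge\overline{\omega_j}=\frac12\int_M\upsilon^i\wedge\star\upsilon^j$. Therefore
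\begin{equation}\label{orient}
\mathcal I(M)=2^n\det\Im\B .
\end{equation}

\subsection{Non-orientable surfaces.}
The surface $X$ is obtained from $\hat M$ by identifying the two preimages of each point of $\Gamma$. The cover $\varpi$ is the natural map on $\hat M\subset\hat X$; on the mirror copy it is composed with the deck transformation of $\hat M$. The genus of $\hat X$ is $2n-1$; let $\hat\B$ be its period matrix. Choose a smooth conformal metric on $M$ which is a flat product near $\Gamma$, and lift it to $X$ and $\hat X$.

For a closed surface put $Z=\detp\Delta/{\rm Area}$. Cut it along a system $\Sigma$ of disjoint circles. The BFK formula (\cite[Theorem B$^*$]{BFK}, \cite{Lee}) reads $Z=C_\Sigma\det\Delta^D\,\detp\mathcal N/|\Sigma|$. Here $\Delta^D$ is the Dirichlet Laplacian of the cut surface, $\mathcal N$ is the Neumann jump operator, and $\log C_\Sigma$ is the integral of a local density over $\Sigma$.

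Cutting $X$ along $\Gamma$ gives $\hat M$, with $\mathcal N=2\Lambda_M$. Cutting $\hat X$ along $\partial\hat M$ gives two copies of $\hat M$, with $\mathcal N=2\Lambda_{\hat M}$. Since $\zeta_\Lambda(0)=-1$, we get
$$Z_X=\tfrac12C_\Gamma\det\Delta^D_{\hat M}\;\mathcal I(M),\qquad Z_{\hat X}=\tfrac12\big(C_\Gamma\det\Delta^D_{\hat M}\big)^2\,\mathcal I(\hat M).$$
Together with (\ref{orient}) for $\hat M$, this yields
\begin{equation}\label{ZZ}
\mathcal I(M)=2^n(\det\Im\hat\B)^{1/2}\,Z_XZ_{\hat X}^{-1/2}.
\end{equation}

Write $\mathcal L$ as the product of a square root of the canonical bundle and a flat unitary bundle, and give it the induced metric. Let $\square_{\mathcal L}=2\bar\partial^*\bar\partial$. We use the bosonization formula: in genus $n$, if $\deg\mathcal L=n-1$ and $h^0(\mathcal L)=0$, then
\begin{equation}\label{bos}
\det\square_{\mathcal L}=C_*^{\,n-1}\Big(\frac{\det\Im\B}{Z_X}\Big)^{1/2}\vartheta(\mathcal L)^2
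\end{equation}
with an absolute constant $C_*$. For the Arakelov metric this is \cite[Theorems 5.9, 5.11]{Fay}, with the constants given in \cite[Section 1]{W1}. The prefactor there is $(2\pi)^{n+1}e^{c_n/4}$, where $c_n+8\log2\pi$ is proportional to $n-1$. The formula holds for any conformal metric, because the conformal anomalies of $\det\square_{\mathcal L}$ and $Z_X^{-1/2}$ coincide (see the Polyakov--Alvarez formula in \cite[Section 2]{W1}).

Splitting sections into even and odd ones gives $\square_{\varpi^*\mathcal L}\cong\square_{\mathcal L}\oplus\square_{\mathcal L\otimes\mathcal E}$. Apply (\ref{bos}) to these three bundles. The powers of $C_*$ cancel, and
$$(\det\Im\hat\B)^{1/2}Z_XZ_{\hat X}^{-1/2}=\det\Im\B\cdot\mathscr T(M).$$
In particular, (\ref{T}) is independent of $\mathcal L$. By (\ref{ZZ}), $\mathcal I(M)=2^n\det\Im\B\cdot\mathscr T(M)$. In view of (\ref{split}) and (\ref{orient}), Theorem \ref{main} is proved.

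\subsection{Proof of Corollary \ref{hear}.}
The spectrum determines $\detp\Lambda$ and, through the residue of $\zeta_\Lambda$, the length $|\Gamma|$. For a simply connected surface it thus determines $\sum_j\Psi(\alpha_j)$, where $\Psi=-\log c$. This sum vanishes exactly when there are no corners, which proves (a).

Differentiating (\ref{c}) gives
$$-\Psi'(\alpha)=\frac1{2\alpha}\int_0^\infty\Big(\frac{\tanh u}{\tanh(\alpha u/\pi)}-1\Big)\frac{du}{\cosh^2u}.$$
On $(0,\pi)$ this is positive and strictly decreasing. So the function equal to $\Psi$ on $(0,\pi]$ and to $0$ beyond $\pi$ is a convex minorant of $\Psi$, strictly convex on $(0,\pi]$.

Regard a polygon with at most $N$ vertices as an $N$-gon, adding vertices of angle $\pi$ if necessary. By Jensen's inequality $\sum_j\Psi(\alpha_j)\ge N\Psi(\pi-2\pi/N)$, with equality only when all angles equal $\alpha=\pi-2\pi/N$. A polygon isospectral to the regular $N$-gon is therefore equiangular and has the same perimeter. For $N=3$ this finishes the proof.

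Let $N\ge4$, and let $\ell_j$ be the side lengths. By \cite{KLPPS}, the Steklov spectrum of a polygon with angles in $(0,\pi)$ determines the trigonometric polynomial
$$\frac12\sum_{\epsilon\in\{\pm1\}^N}\Big(\prod_{j:\,\epsilon_j\ne\epsilon_{j+1}}\cos\frac{\pi^2}{2\alpha_j}\Big)\cos\Big(\sigma\sum_j\epsilon_j\ell_j\Big)-\prod_j\sin\frac{\pi^2}{2\alpha_j},$$
where $j$ is read modulo $N$. In our case each coefficient in the sum is an even power of $\cos(\pi^2/2\alpha)\neq0$, so no positive frequency cancels. The second largest frequency is $|\Gamma|-2\min_j\ell_j$. Hence $\min_j\ell_j=|\Gamma|/N$, and the polygon is regular. \qed

\end{document}
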